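\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\case}[1]{\par\medskip\noindent\emph{#1}\ }
\renewcommand{\arraystretch}{1.15}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

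\begin{document}

\title[Topological generation of symplectic and orthogonal groups]{Topological generation of symplectic and orthogonal groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symplectic or orthogonal group over an algebraically closed field that is not algebraic over a finite field, and let $C_1,\ldots,C_r$ be conjugacy classes of elements of prime order modulo the center. A theorem of Burness, Gerhardt and Guralnick describes when there are elements $x_i\in C_i$ generating a Zariski dense subgroup. We give a short proof, which uses no induction on the rank and treats both types of group, in all characteristics, together. A dimension count shows that a general tuple is irreducible on the natural module. From this we deduce that the product map is dominant, which puts a maximal torus in the closure of the group generated. The argument also shows that the original list of exceptions is incomplete, and it produces the full list.
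\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $k$ be an algebraically closed field of characteristic $p\geqs 0$ that is not algebraic over a finite field, and let $V$ be an $n$-dimensional vector space over $k$. Throughout, $G$ is one of the groups
\[
\Sp(V)\ \ (n\geqs 4),\qquad \SO(V)\ \ (n\geqs 10 \mbox{ even}),\qquad \SO(V)\ \ (n\geqs 3 \mbox{ odd},\ p\ne 2),
\]
and $m=\lfloor n/2\rfloor$ is its rank. Fix $r\geqs 2$ conjugacy classes $C_1,\ldots,C_r$ of elements of prime order modulo $Z(G)$; if $p=0$ we also allow nontrivial unipotent classes. Put $X=C_1\times\cdots\times C_r$. For $x=(x_1,\ldots,x_r)\in X$, write $G(x)$ for the Zariski closure of $\la x_1,\ldots,x_r\ra$. The problem is to decide whether
\[
\Delta=\{x\in X \,:\, G(x)=G\}
\]
is empty.

Let $d_i$ be the largest dimension of an eigenspace of $x_i$ on $V$, and let $e_i=\dim V^{x_i}$. If $\sum_i d_i>n(r-1)$, then the $x_i$ always have a common eigenvector. If $G=\Sp(V)$, $p=2$ and $\sum_i e_i\geqs n(r-1)$, then they always fix a nonzero vector in an $(n+1)$-dimensional module on which $G$ does not. So the problem is only of interest when
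\begin{equation}\label{e:hyp}
\sum_i d_i\leqs n(r-1),\quad \mbox{and also}\quad \sum_i e_i<n(r-1)\ \mbox{ if $G=\Sp(V)$ and $p=2$.}
\end{equation}
There is one more obvious obstruction. Call an element \emph{quadratic} if its minimal polynomial has degree $2$. Two quadratic elements never act irreducibly in dimension $3$ or more.

The corresponding problem for $\SL_n(k)$ was solved by Gerhardt \cite{Ger}, and exceptional groups were studied by Burness, Gerhardt and Guralnick in \cite{BGG1}. The same three authors treat the groups above in the main theorem of \cite{BGG}, which is Theorem 4 there. Their proof is an induction on the rank, into which Gerhardt's theorem is fed through Levi subgroups. It runs separately for $\SO_{2m}$ with $m$ odd, for $\SO_{2m}$ with $m$ even, for $\SO_{2m+1}$, and for $\Sp_{2m}$ with $p\ne 2$ and with $p=2$, and it needs further arguments in small ranks. Our aim is to give a direct proof of their theorem, in the following corrected form.

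\begin{theorem}\label{t:main}
Assume that \eqref{e:hyp} holds. Then $\Delta$ is empty if and only if
\begin{itemize}
\item[{\rm (i)}] $r=2$ and $x_1,x_2$ are both quadratic on $V$; or
\item[{\rm (ii)}] up to ordering, $(x_1,\ldots,x_r)$ appears in Table \ref{tab:pairs} or Table \ref{tab:more}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{llll}\hline
G & \mbox{Conditions} & x_1 & x_2\\ \hline
\SO_{2m} & m\geqs 5 \mbox{ odd} & (\lambda I_{m-1},\lambda^{-1}I_{m-1},\mu,\mu^{-1}) & (\alpha I_m,\alpha^{-1}I_m)\\
 & & \mbox{or } (J_3^2,J_2^{m-3}) & \mbox{or } (J_2^{m-1},J_1^2)^*\\[1.5mm]
\SO_{2m} & m\geqs 6 \mbox{ even} & (\lambda I_{m-1},\lambda^{-1}I_{m-1},\mu,\mu^{-1}) & (\alpha I_m,\alpha^{-1}I_m)\\
 & & \mbox{or } (J_3^2,J_2^{m-4},J_1^2) & \mbox{or } (J_2^{m})^*\\
 & & \mbox{or } (J_3,J_2^{m-2},J_1) & \\[1.5mm]
\SO_{2m+1} & m\geqs 2 \mbox{ even} & (I_1,\lambda I_m,\lambda^{-1}I_m) & (J_2^m,J_1)\\
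\Sp_4 & p\ne 2 & (I_2,\lambda,\lambda^{-1}) & (-I_2,I_2)\\
\Sp_6 & p\ne 2 & (I_2,\lambda I_2,\lambda^{-1}I_2) \mbox{ or } (J_3^2) & (-I_2,I_4)\\
\Sp_8 & p\ne 2 & (I_4,\lambda I_2,\lambda^{-1}I_2) \mbox{ or } (J_3^2,J_1^2) & (-I_4,I_4)\\ \hline
\end{array}
\]
\caption{The exceptions with $r=2$}\label{tab:pairs}
\end{table}

\begin{table}[ht]
\[
\begin{array}{llllll}\hline
G & \mbox{Conditions} & x_1 & x_2 & x_3 & x_4\\ \hline
\SO_5 & & (J_2^2,J_1) & (J_2^2,J_1) & (J_2^2,J_1) & \\
\Sp_4 & & \tau & \tau & \mbox{quadratic} & \\
\Sp_4 & & \tau & \tau & \tau & \tau\\
\Sp_6 & p\ne 2 & (-I_2,I_4) & (-I_2,I_4) & (-I_2,I_4) & \\
\Sp_8 & p\ne 2 & (-I_2,I_6) & (-I_2,I_6) & (-I_4,I_4) & \\
\Sp_{2m} & m\geqs 4 \mbox{ even} & \tau & \tau & (J_2,J_1^{2m-2}) & \\ \hline
\end{array}
\]
\caption{The exceptions with $r=3$ or $4$}\label{tab:more}
\end{table}

\begin{remk}
The tables give eigenvalues or Jordan forms on $V$, up to multiplication by $Z(G)$. Here $J_i$ is a unipotent block of size $i$, and a block $J_3$ requires $p\ne 2$. The scalars satisfy $\lambda^2\ne 1$, $\alpha^2\ne 1$ and $\mu\ne\lambda^{\pm 1}$; the value $\mu=1$ is allowed. In each case of Table \ref{tab:pairs}, any choice of $x_1$ may be paired with any choice of $x_2$. An asterisk means that if $p=2$, then the involution $g$ in question satisfies $(v,gv)=0$ for all $v\in V$, so it has type $a$ in the sense of \cite{AS}. In $\Sp_{2m}$ with $m$ even, $\tau$ stands for $(-I_m,I_m)$ if $p\ne 2$ and for $(J_2^m)^*$ if $p=2$.
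\end{remk}

\begin{remk}
Theorem \ref{t:main} has the same hypotheses as \cite[Theorem 4]{BGG} and contains every exception listed there. However, that theorem is not correct as stated (we refer throughout to the arXiv version), because its tables omit the following cases.
\begin{itemize}
\item[(a)] The pairs in $\SO_{2m}$ with $\mu\ne 1$ or with $x_2$ semisimple. For instance, let $p=0$, let $\zeta$ have order $3$, and take $x_1=(I_2,\zeta I_4,\zeta^{-1}I_4)$ and $x_2=(\zeta I_5,\zeta^{-1}I_5)$ in $\SO_{10}$. Then $\dim X=48<50=\dim G+m$, so $\Delta$ is already empty by \cite[Section 3.3]{BGG}.
\item[(b)] The pairs in $\Sp_6$ and $\Sp_8$. Versions of these do occur in \cite[Section 5]{BGG}.
\item[(c)] The last row of Table \ref{tab:more}, where a general $G(x)$ is irreducible but imprimitive.
\end{itemize}
Section \ref{s:exc} verifies directly that $\Delta$ is empty in all of these cases.
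\end{remk}

The proof has two steps. First we show that a general tuple is irreducible on $V$. We do this by one dimension count applied to a \emph{minimal} invariant subspace $U$. Minimality bounds the eigenspaces of the $x_i$ on $U$, and this makes the count sharp enough for the reducible exceptions to be read off from it. Second, once imprimitive groups with two blocks are excluded, Schur's lemma shows that the product map $X\to G$ is dominant. So we may choose $x$ such that $G(x)$ contains a maximal torus, and it is then easy to see that $G(x)=G$.

In particular, we need neither Gerhardt's theorem, nor cohomology, nor lists of low-dimensional representations, nor an extension of $k$. Beyond standard facts on algebraic groups and their conjugacy classes, the only result we quote is a general inequality of Lusztig (Theorem \ref{t:lusztig}).

Several ideas come from earlier work. Counting fixed points as in Lemma \ref{l:count}(i) is a basic tool of \cite{BGG1,BGG,Ger}, and these papers also use regular elements to reduce to subgroups of maximal rank. Our treatment of invariant lines and quadratic forms follows \cite[Section 3.7]{BGG}, and Lemma \ref{l:eta} refines estimates from \cite[Section 3.6]{BGG}. The differential of the product map goes back to Weil \cite{Weil} and underlies Scott's inequality \cite{Scott}. Using it to move the eigenvalues of a product is a standard device in the Deligne--Simpson problem; see \cite{Kos,Sim}. Lemma \ref{l:milne} rests on a classical inequality of Milne.

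The paper is organized as follows. Section \ref{s:prel} collects the general tools, and Section \ref{s:squares} contains the one substantial piece of linear algebra. In Sections \ref{s:irr} and \ref{s:gen} we prove that $\Delta$ is nonempty outside cases (i) and (ii). The converse is proved in Section \ref{s:exc}.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}

We write $(\,,\,)$ for the bilinear form on $V$, and $\g,\h,\mathfrak{l}$ for the Lie algebras of $G,H,L$. If $g$ acts on a vector space $E$, then $\rho(g,E)=\dim\,(g-1)E$. A property holds for \emph{general} $x\in X$ if it holds on a dense open subset.

Set $\eps=1$ if $G$ is symplectic and $\eps=-1$ if $G$ is orthogonal. For a vector space $U$, let $M(U)$ be the space of symmetric tensors in $U\otimes U$ if $\eps=1$, and let $M(U)=\wedge^2U$ if $\eps=-1$. In every characteristic,
\begin{equation}\label{e:M}
\g\cong M(V),\qquad M(U\oplus W)=M(U)\oplus (U\otimes W)\oplus M(W).
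\end{equation}

Call an invertible linear map $g$ \emph{admissible} if $g^2=1$, or $g$ is semisimple with no eigenvalue of order $2$, or $p\ne 2$ and $g$ is unipotent. This property passes to invariant subspaces. Multiplying a class by a central element does not affect whether $\Delta$ is empty, so we may assume that each $x_i$ is admissible.

We use the following standard facts, for which see \cite{LS,Spa}. Conjugacy classes have even dimension, and a noncentral class has dimension at least $4$ if $m\geqs 2$. Only finitely many classes of $G$, or of a Levi subgroup, share a given characteristic polynomial. If $p\ne 2$, then $\dim g^G=\rho(g,\g)$, and the closure order on unipotent classes of the isometry group is the dominance order on Jordan forms. In an orthogonal group with $p\ne 2$, unipotent blocks of each even size occur an even number of times.

\subsection{Multiplicities}

Let $g\in\GL(U)$, where $\dim U=a$. For $\nu=(\lambda,j)$ with $\lambda\in k^\times$ and $j\geqs 1$, let $u_\nu$ be the number of Jordan blocks of $g$ with eigenvalue $\lambda$ and size at least $j$. We call the $u_\nu$ the \emph{multiplicities} of $g$. They are additive on direct sums, their sum is $a$, and the number of nonzero ones is the degree of the minimal polynomial. The largest of them, $d(g)$, is the largest dimension of an eigenspace. Put $s(g)=a-d(g)$.

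The multiplicities on $U^*$ are the $u_{\nu^*}$, where $(\lambda,j)^*=(\lambda^{-1},j)$. If $h\in\GL(W)$ has multiplicities $w_\nu$, then
\begin{equation}\label{e:hom}
\dim\,(U\otimes W^*)^{(g,h)}=\sum_\nu u_\nu w_\nu .
\end{equation}
We say that $g$ is \emph{uniform} if its nonzero multiplicities are all equal. A nonscalar uniform element has $s(g)\geqs a/2$, with equality only if it is quadratic. Every quadratic element has $s(g)\leqs a/2$.

\begin{lem}\label{l:milne}
Let $V=U\oplus W$, with summands of dimensions $a,b\geqs 1$, and let $y\in\GL(U)\times\GL(W)$. Then $\rho(y,U\otimes W^*)\geqs ab\,s(y)/n$, with equality only if $y$ is uniform.
\end{lem}

\begin{proof}
Put $d=d(y)$ and $v_\nu=u_\nu+w_\nu\leqs d$. Summing over the $\nu$ with $v_\nu>0$, Cauchy--Schwarz gives
\[
\sum_\nu u_\nu w_\nu\leqs d\sum_\nu\frac{u_\nu w_\nu}{v_\nu}=d\Big(a-\sum_\nu\frac{u_\nu^2}{v_\nu}\Big)\leqs d\Big(a-\frac{a^2}{n}\Big)=\frac{abd}{n}.
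\]
Now apply \eqref{e:hom}. Equality in the second inequality forces $u_\nu/v_\nu=a/n$ for all these $\nu$. Then $u_\nu w_\nu>0$, so equality in the first forces $v_\nu=d$.
\end{proof}

\begin{lem}\label{l:irr}
Suppose $g_1,\ldots,g_r\in\GL(U)$ generate an irreducible group, and $a=\dim U\geqs 2$. Then $\sum_i s(g_i)\geqs a$. If $r=2$ and $g_1,g_2$ are quadratic, then $a=2$.
\end{lem}

\begin{proof}
If $\sum_i s(g_i)<a$, then the $g_i$ have a common eigenvector. For the second claim, subtract scalars from $g_1,g_2$ to get $A,B$ with $A^2=cA$ and $B^2=c'B$. Then $AB+BA-c'A-cB$ commutes with $A$ and $B$, so it is a scalar. Hence $1,A,B,AB$ span $\operatorname{End}(U)$.
\end{proof}

\subsection{Counting dimensions}

The following holds in all characteristics; see \cite[Proposition 1.2(a)]{Lus}.

\begin{thm}[Lusztig]\label{t:lusztig}
Let $P$ be a parabolic subgroup of a connected reductive group, with projection $\pi:P\to L$ onto a Levi subgroup. If $C$ is a conjugacy class of the group and $y\in L$, then $\dim\,(C\cap\pi^{-1}(y))\leqs\frac12(\dim C-\dim y^L)$.
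\end{thm}

Let $H$ be a closed subgroup of $G$, let $Y=G/H$ with base point $o$, and let $g\in H$. The variety $\{(g',z)\in g^G\times Y: g'z=z\}$ maps equivariantly to the homogeneous spaces $g^G$ and $Y$. Computing its local dimension at $(g,o)$ in both ways gives
\begin{equation}\label{e:local}
\dim g^G-\dim_g(g^G\cap H)=\dim Y-\dim_o Y^g\geqs\rho(g,\g/\h).
\end{equation}
The inequality holds because the tangent space to $Y^g$ at $o$ lies in $(\g/\h)^g$.

\begin{lem}\label{l:count}
Let $S$ be a subset of $X\cap H^r$ whose $G$-conjugates are dense in $X$.
\begin{itemize}
\item[{\rm (i)}] We have $\sum_i(\dim Y-\dim Y^{x_i})\leqs\dim Y$.
\item[{\rm (ii)}] Some $x\in S$ satisfies $\sum_i\rho(x_i,\g/\h)\leqs\dim Y$.
\item[{\rm (iii)}] If $H$ is parabolic with Levi subgroup $L$, then some $x\in S$ satisfies
\[
\sum_i\,(\dim C_i-\dim y_i^L)\leqs 2\dim Y,\qquad\mbox{where $y_i=\pi(x_i)$.}
\]
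\end{itemize}
\end{lem}

\begin{proof}
Cover each $C_i\cap H$ by finitely many $H^0$-stable locally closed subsets. As $X$ is irreducible, we can choose one member $Z_i$ of each cover so that the conjugates of $S\cap\prod_i Z_i$ are dense. Pick $x$ in this intersection. The conjugation map $G\times\prod_iZ_i\to X$ is dominant, and it is constant on the orbits of a free action of $H^0$. Therefore
\[
\sum_i\,(\dim C_i-\dim Z_i)\leqs\dim Y .
\]
For (i) and (ii), use the cover by irreducible components and apply \eqref{e:local}. For (iii), use the nonempty sets $C_i\cap\pi^{-1}(D)$, where $D$ is a class of $L$. There are finitely many of these, and Theorem \ref{t:lusztig} gives $\dim Z_i\leqs\frac12(\dim C_i+\dim y_i^L)$.
\end{proof}

\subsection{The product map}

Consider the following properties of a subgroup $H$ of $G$.
\begin{itemize}
\item[(P1)] $H$ is irreducible on $V$.
\item[(P2)] If $G=\Sp(V)$ and $p=2$, then $H$ preserves no quadratic form with polarization $(\,,\,)$.
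\item[(P3)] $H$ does not act transitively on the summands of any decomposition $V=V'\oplus V''$.
\end{itemize}
Note that (P3) fails if $H$ permutes $t\geqs 2$ summands of a direct decomposition of $V$ transitively, through an elementary abelian $2$-group. Indeed, such an action is regular, so a subgroup of index $2$ has two orbits.

The next lemma holds for arbitrary conjugacy classes.

\begin{lem}\label{l:product}
Suppose that $H=G(x)$ satisfies {\rm (P1)} and {\rm (P2)} for some $x\in X$. Then the closure of $C_1\cdots C_r$ has codimension at most $1$ in $G$. It is equal to $G$ unless $G$ is orthogonal, $p=2$ and $H$ fails {\rm (P3)}.
\end{lem}

\begin{proof}
After a translation, the differential of $(h_i)\mapsto\prod_i h_ix_ih_i^{-1}$ at the identity is
\[
\g^r\to\g,\qquad (A_i)\mapsto\sum_i\Ad(x_1\cdots x_{i-1})(1-\Ad x_i)A_i .
\]
A linear form vanishing on its image is fixed by $x_1$, hence by $x_2$, and so on. So the codimension in question is at most $\dim\,(\g^*)^H$.

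By \eqref{e:M}, $\g^*$ is the space of quadratic forms on $V$ if $\eps=1$, and of alternating forms if $\eps=-1$. By Schur's lemma, every $H$-invariant bilinear form is a multiple of $(\,,\,)$. If $p\ne 2$, this gives $(\g^*)^H=0$. If $p=2$ and $\eps=1$, then an invariant quadratic form has zero polarization by (P2). It is therefore the square of an invariant linear form, and so it is zero. If $p=2$ and $\eps=-1$, then $\dim\,(\g^*)^H=1$.

In this last case, suppose that $C_1\cdots C_r$ is not dense, and apply the first paragraph to $\widetilde G=\Spin(V)$. We find that $H$ fixes a nonzero element of $\Lie(\widetilde G)^*$. As the root system is simply laced, the normalized Killing form pairs the simply connected and adjoint Chevalley lattices perfectly, so $\Lie(\widetilde G)^*\cong\Lie(G_{\rm ad})$. The latter embeds in $\Lie(\operatorname{PGL}(V))=\operatorname{End}(V)/k$, since every root is a difference of two weights of $V$.

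So there is a nonscalar $A\in\operatorname{End}(V)$ and a homomorphism $\chi:H\to(k,+)$ with $hAh^{-1}=A+\chi(h)$ for all $h\in H$. By Schur's lemma, $\chi\ne 0$. Thus $H$ permutes the generalized eigenspaces of $A$ nontrivially, through an elementary abelian $2$-group. It does so transitively by (P1), so (P3) fails.
\end{proof}

\section{Symmetric and exterior squares}\label{s:squares}

Let $\dim U=a\geqs 2$, and let $g\in\GL(U)$ be admissible, with $d=d(g)$ and $s=s(g)$. Put $\kappa(g)=\rho(g,M(U))$. Let $\omega$ be the number of Jordan blocks of $g$ of odd size with eigenvalue $\pm1$, except that we set $\omega=a$ if $\eps=1$, $p=2$ and $g^2=1$. Then
\begin{equation}\label{e:fix}
2\dim M(U)^g=\sum_\nu u_\nu u_{\nu^*}+\eps\omega .
\end{equation}
For semisimple $g$, this is a count of eigenvalues. For unipotent $g$ with $p\ne 2$, it follows from \eqref{e:M} and \eqref{e:hom}, because $J_j$ has fixed spaces of dimensions $\lceil j/2\rceil$ and $\lfloor j/2\rfloor$ on the symmetric and exterior squares. An involution with $p=2$ permutes a basis of $U$, hence a basis of $M(U)$, and one counts orbits.

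Since $2\dim M(U)=(a+\eps)a$, we can rewrite \eqref{e:fix} as
\begin{equation}\label{e:eta}
2\kappa(g)=(a+\eps)s+\eta,\qquad\mbox{where}\quad \eta=\eta(g)=\sum_\nu u_\nu(d-u_{\nu^*})+\eps(d-\omega).
\end{equation}
We call a nonscalar $g$ \emph{deficient} if $\eta<0$.

\begin{lem}\label{l:eta}
Let $g$ be admissible and nonscalar.
\begin{itemize}
\item[{\rm (i)}] If $g$ is deficient, then $\eta=-d$, $g$ is uniform and $2d$ divides $a$. If also $\eps=1$, then $g$ is an involution and $a=2d$.
\item[{\rm (ii)}] If $s<a/2$, then $\eta\geqs s(a-2s-1)$. For $\eps=1$, equality holds only if $g$ is an involution.
\item[{\rm (iii)}] If $s=a/2$ and $g$ is not quadratic, then $\eta\geqs s$.
\item[{\rm (iv)}] If $(a,\eta)$ is as in a row of Table \ref{tab:eta}, and $g$ is not quadratic in row $4$, then $g$ is as shown there.
\end{itemize}
\end{lem}

\begin{table}[ht]
\[
\begin{array}{cllll}\hline
\mbox{Row} & a & \eta & \eps=1 & \eps=-1,\ a\geqs 5\\ \hline
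1 & 2d-1 & 0 & \mbox{involution} & (\lambda I_d,\lambda^{-1}I_{d-1}),\ (J_2^{d-1},J_1)\\
2 & 2d+1 & 0 & (I_1,\lambda,\lambda^{-1}),\ (J_3) & (\lambda I_d,\lambda^{-1}I_d,\mu),\ (J_3,J_2^{d-1})\\
3 & 2d & -d & \mbox{involution} & (\lambda I_d,\lambda^{-1}I_d),\ (J_2^d)\\
4 & 2d & d & (I_2,\lambda,\lambda^{-1}),\ (J_3,J_1) & (\lambda I_d,\lambda^{-1}I_{d-1},\mu),\ (J_3,J_2^{d-2},J_1)\\ \hline
\end{array}
\]
\caption{Extremal elements (here $\lambda^2\ne1$ and $\mu\ne\lambda^{\pm1}$)}\label{tab:eta}
\end{table}

\begin{proof}
First let $\eps=1$. If $g^2=1$, then the multiplicities are $d$ and $s$, and $\omega=a$. So $\eta=s(a-2s-1)$, and all the claims hold. If $g^2\ne1$, then $\omega\leqs d$ by admissibility, so
\[
\eta\geqs\sum_\nu u_\nu(d-u_{\nu^*})\geqs\sum_\nu u_\nu(d-u_\nu)=:\delta\geqs 0 .
\]
Here $\eta=\delta$ only if $\omega=d$ and $u_\nu=u_{\nu^*}$ for all $\nu$. If $s<d$, then $\delta\geqs s(d-s)=s(a-2s)$. If $s=d$ and $g$ is not quadratic, then two multiplicities lie in $[1,d-1]$, so $\delta\geqs 2(d-1)\geqs d$, with equality only if $d=2$. If $a=2d+1$ and $\delta=0$, then $d$ divides $a$, so $d=1$. The lemma follows for $\eps=1$.

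Now let $\eps=-1$. Group the multiplicities into pairs $(u,v)$ with $u\geqs v\geqs 0$ and $u>0$, as follows. If $g$ is semisimple, we pair the multiplicities of $\lambda$ and $\lambda^{-1}$ for $\lambda^2\ne 1$, and we pair that of an eigenvalue $\pm1$ with $0$. If $g$ is unipotent, we pair $u_{(1,2j-1)}$ with $u_{(1,2j)}$. Then $\eta+d=\sum_\nu u_\nu(d-u_{\nu^*})+\omega$ is a sum over the pairs, in which $(u,v)$ contributes
\[
u(d+1-u)+v(d-1-v),
\]
plus $(u-v)(u-v-1)\geqs 0$ if it comes from $\lambda^{\pm1}$ with $\lambda^2\ne1$. A pair $(d,d)$ contributes $0$. Any other pair contributes at least $d$, with equality only if $u\in\{1,d\}$ and $v\in\{0,d-1\}$. This proves (i).

If $s<d$, then the multiplicity $d$ contributes $d$, and every other multiplicity $w\leqs s$ contributes at least $w(d-1-s)$. So $\eta\geqs s(d-1-s)$, which is (ii). In (iii) there are at least two pairs and none is $(d,d)$, so $\eta+d\geqs 2d$.

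Finally, let $a\geqs 5$. In row 3 the only pair is $(d,d)$. In rows 1 and 2 exactly one pair differs from $(d,d)$. So the pairs are $(d,d-1)$ in row 1, and $(d,d),(1,0)$ in row 2. In row 4 we have $d\geqs 3$, and there are two pairs, each equal to $(d,d-1)$, $(d,0)$ or $(1,0)$. As $a=2d$ and $g$ is not quadratic, they are $(d,d-1)$ and $(1,0)$. This gives (iv).
\end{proof}

\begin{prop}\label{p:squares}
Let $a\geqs 3$, and let $g_1,\ldots,g_r\in\GL(U)$ be admissible elements that generate an irreducible group. Then
\[
\sum_i\kappa(g_i)\geqs\dim M(U).
\]
Suppose that equality holds, that no $g_i$ is $\pm1$, and that $a\geqs 5$ if $\eps=-1$. Then, up to ordering, either
\begin{itemize}
\item[{\rm (i)}] $r=2$, and $g_1,g_2$ lie in rows $1,2$ or in rows $3,4$ of Table \ref{tab:eta}; or
\item[{\rm (ii)}] $\eps=1$, $r=3$, $a\in\{3,4\}$, and the $g_i$ are involutions with $s(g_i)=1,1,a-2$.
\end{itemize}
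\end{prop}

\begin{proof}
A scalar other than $\pm1$ has $\kappa=\dim M(U)$, so it suffices to treat the case where no $g_i$ is scalar. Write $\sigma_i=s(g_i)$ and $\eta_i=\eta(g_i)$, and suppose that
\begin{equation}\label{e:excess}
2\sum_i\kappa(g_i)-2\dim M(U)=(a+\eps)\Big(\sum_i\sigma_i-a\Big)+\sum_i\eta_i\leqs 0 .
\end{equation}
We show that equality holds, and we identify the $g_i$. By Lemma \ref{l:irr}, $\sum_i\sigma_i\geqs a$, and if $r=2$ then some $g_i$ is not quadratic.

\case{Case 1. No $g_i$ is deficient.}
Then equality holds, $\sum_i\sigma_i=a$, and every $\eta_i$ is $0$. The smallest $\sigma_i$ is at most $a/2$. It is not $a/2$, since then $r=2$ and Lemma \ref{l:eta}(iii) would apply to $g_1$ or $g_2$. So it is $(a-1)/2$, by Lemma \ref{l:eta}(ii). Hence either $r=2$ and the $g_i$ lie in rows 1 and 2, or $a=r=3$ and they all lie in row 1.

\case{Case 2. Only $g_1$ is deficient.}
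Here $a\geqs 4$ is even and $-\eta_1=d(g_1)\leqs a/2<a+\eps$. So \eqref{e:excess} forces $\sum_i\sigma_i=a$, that is, $\sum_{i\geqs 2}\sigma_i=d(g_1)$. Let $i\geqs 2$. If $\sigma_i=a/2$, then $r=2$ and $g_1$ is quadratic, so $\eta_i\geqs\sigma_i$ by Lemma \ref{l:eta}(iii). If $\sigma_i<a/2$, then $\eta_i\geqs\sigma_i$ by Lemma \ref{l:eta}(ii), with equality only if $\sigma_i=a/2-1$.

Thus equality holds in \eqref{e:excess}, and $\eta_i=\sigma_i$ for all $i\geqs 2$. Either $r=2$ and the $g_i$ lie in rows 3 and 4, or $\sigma_i=a/2-1$ for all $i\geqs 2$. In the latter case $a/2-1$ divides $d(g_1)$, which divides $a/2$, so $a=4$. If $\eps=1$, Lemma \ref{l:eta}(i),(ii) now give conclusion (ii).

\case{Case 3. Both $g_1$ and $g_2$ are deficient.}
Again $a\geqs 4$ is even. We claim that the left side of \eqref{e:excess} is positive, except that it may be zero if $(a,\eps)=(4,-1)$. For $i=1,2$ we have $2\kappa(g_i)=(a+\eps)(a-d(g_i))-d(g_i)$, where $d(g_i)=a/2$ or $d(g_i)\leqs a/4$. If $d(g_1)$ or $d(g_2)$ is at most $a/4$, then
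\[
2\kappa(g_1)+2\kappa(g_2)\geqs 2\dim M(U)+\tfrac{a}{4}(a+\eps-3),
\]
and the claim follows. Otherwise $g_1$ and $g_2$ are quadratic, so $r\geqs 3$, and $2\kappa(g_1)+2\kappa(g_2)=2\dim M(U)-a$. By Lemma \ref{l:eta}, $2\kappa(g_3)$ is at least $2a+\eps-3$ if $\sigma_3=1$, and at least $2(a+\eps)-a/2$ if $\sigma_3\geqs 2$. Both numbers exceed $a$, unless $(a,\eps)=(4,-1)$, when they equal $a$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: Irreducibility}\label{s:irr}

Call $X$ \emph{exceptional} if (i) or (ii) of Theorem \ref{t:main} holds. In this section and the next, we assume \eqref{e:hyp} and that $X$ is not exceptional. Put $s_i=n-d_i$, so that $\sum_i s_i\geqs n$. Since we are not in case (i) of the theorem,
\begin{equation}\label{e:unif}
\mbox{if $\textstyle\sum_i s_i=n$, then some $x_i$ is not uniform.}
\end{equation}

\begin{prop}\label{p:irr}
For general $x\in X$, the group $G(x)$ satisfies {\rm (P1)}.
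\end{prop}

\begin{proof}
Suppose not, so that the reducible tuples are dense. Let $U$ be a minimal nonzero invariant subspace for such a tuple. Then $U\cap U^\perp$ is $0$ or $U$. In the second case, the singular vectors of $U$ form an invariant subspace of codimension at most $1$. (For $\Sp(V)$, every vector counts as singular.) So $U$ is a line, or nondegenerate, or totally singular.

The group $G$ has finitely many orbits on such subspaces. Hence we may fix one, $U$, with stabilizer $H$, such that Lemma \ref{l:count} applies to the set $S$ of tuples in $X\cap H^r$ that are irreducible on $U$. Put $a=\dim U$ and $Y=G/H$.

\case{Case 1. $a=1$.}
If $G$ is symplectic or $U$ is nonsingular, then the orbit of $U$ is open in $\mathbb{P}(V)$. So $\dim Y=n-1$ and $Y^{x_i}$ has codimension at least $s_i$, contrary to Lemma \ref{l:count}(i).

Otherwise $Y$ is a quadric of dimension $n-2$. Here $Y^{x_i}$ has codimension at least $s_i$, unless $x_i$ has a totally singular eigenspace of dimension $d_i$, in which case the codimension is $s_i-1\geqs n/2-1$. These codimensions are positive and have sum at most $n-2$. So the second alternative occurs at least twice, and hence $r=2$ and $d_1=d_2=n/2$. If $E=\ker(x_i-\lambda)$ is totally singular of dimension $n/2$, then $E=E^\perp=(x_i-\lambda^{-1})V$. Thus $x_1$ and $x_2$ are quadratic, a contradiction.

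\case{Case 2. $U$ is nondegenerate.}
By \eqref{e:M}, $\g/\h\cong U\otimes U^\perp$, and $U^\perp$ is self-dual. Lemmas \ref{l:count}(ii) and \ref{l:milne} give $\sum_i s_i\leqs n$, with equality only if every $x_i$ is uniform. This contradicts \eqref{e:unif}.

\case{Case 3. $U$ is totally singular and $a\geqs 2$.}
A Levi subgroup $L$ of $H$ preserves a decomposition $V=U\oplus W\oplus U^*$, where $W$ is nondegenerate of dimension $b=n-2a$. By \eqref{e:M},
\[
\g/\mathfrak{l}\cong M(U)\oplus (U\otimes W)\oplus(U^*\otimes W)\oplus M(U^*),\qquad \dim Y=ab+\dim M(U).
\]
Take $x$ and $y_i$ as in Lemma \ref{l:count}(iii). Let $g_i$ and $h_i$ be the restrictions of $y_i$ to $U$ and $W$, and put $\sigma_i=s(g_i)$. The $g_i$ are admissible and generate an irreducible group, so $\sum_i\sigma_i\geqs a$. Define
\[
\beta_i=\sum_\nu w_\nu\,(d(g_i)-u_\nu),\qquad \gamma_i=\tfrac12(\dim C_i-\dim y_i^G),
\]
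where $u_\nu$ and $w_\nu=w_{\nu^*}$ are the multiplicities of $g_i$ and $h_i$. Since $y_i$ lies in the closure of $C_i$, both are nonnegative integers, and $\gamma_i=0$ only if $y_i\in C_i$. By \eqref{e:local}, \eqref{e:hom} and \eqref{e:fix},
\[
\dim y_i^G-\dim y_i^L\geqs\rho(y_i,\g/\mathfrak{l})=2\big(\kappa(g_i)+b\sigma_i+\beta_i\big).
\]
So Lemma \ref{l:count}(iii) yields the basic inequality
\begin{equation}\label{e:basic}
\Theta+\sum_i\kappa(g_i)\leqs\dim M(U),\qquad\mbox{where}\quad\Theta=b\Big(\sum_i\sigma_i-a\Big)+\sum_i(\beta_i+\gamma_i)\geqs 0 .
\end{equation}

\emph{We claim that $\Theta\geqs 1$ if $b>0$.} Suppose that $b>0$ and $\Theta=0$. Then $\sum_i\sigma_i=a$, $y_i\in C_i$ and $\beta_i=0$ for all $i$. Fix $i$, and put $d=d(g_i)$ and $I=\{\nu: w_\nu>0\}$. As $\beta_i=0$, we have $u_\nu=u_{\nu^*}=d$ for all $\nu\in I$. Hence $|I|\leqs a/d$, and some $w_\nu$ is at least $bd/a$. It follows that $d_i\geqs 2d+bd/a=nd/a$, that is, $s_i\leqs n\sigma_i/a$. Equality requires $|I|=a/d$ and $w_\nu$ constant on $I$, which makes $x_i$ uniform. Summing over $i$ contradicts \eqref{e:unif}, and the claim follows.

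\case{Case 3.1. $a\geqs 3$.}
By Proposition \ref{p:squares}, equality holds in \eqref{e:basic} and $\Theta=0$. So $b=0$ and $a=m$, and $x_i$ is conjugate to $y_i$, which acts as $g_i$ on $U$ and dually on $U^*$. In particular, no $g_i$ is $\pm1$, and $a\geqs 5$ if $\eps=-1$. So the $g_i$ are as listed in Proposition \ref{p:squares}.

If $\eps=-1$, this gives a pair from the first two cases of Table \ref{tab:pairs}; note that for $p=2$, every involution in $L$ has type $a$. If $\eps=1$ and $p\ne 2$, it gives one of the entries for $\Sp_6$ and $\Sp_8$ in Table \ref{tab:pairs}, or one of the two triples for these groups with $p\ne2$ in Table \ref{tab:more}. If $\eps=1$ and $p=2$, it gives $\sum_i(n-e_i)=2\sum_i\sigma_i=n$, contrary to \eqref{e:hyp}.

\medskip

From now on $a=2$, so at least two $g_i$ are nonscalar. We note that
\begin{equation}\label{e:scalar}
\mbox{if $g_i=\pm1$, then $\beta_i+\gamma_i\geqs 2$.}
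\end{equation}
Indeed, $\beta_i=2\rank(h_i\mp1)$. If this is zero, then $y_i$ is central and $\gamma_i=\frac12\dim C_i\geqs 2$.

\case{Case 3.2. $a=2$ and $G$ is symplectic.}
Here $\dim M(U)=3$. By Lemma \ref{l:eta}(i), a nonscalar $g_i$ has $\kappa(g_i)\geqs 1$, with equality only if it is an involution. Suppose $b>0$. Then \eqref{e:basic} forces $\Theta=1$, with two of the $g_i$ involutions and the others equal to $\pm 1$. By \eqref{e:scalar}, $r=2$. Admissibility now shows that $x_1$ and $x_2$ are involutions, hence quadratic, a contradiction.

So $G=\Sp_4(k)$, and Lemma \ref{l:count}(iii) reads $\sum_i(\dim C_i-\dim y_i^L)\leqs 6$. As $\dim y_i^L\leqs 2$ and $\dim C_i\geqs 4$, we have $r\leqs 3$ and every $g_i$ is nonscalar. The $4$-dimensional classes are, up to sign, those of $\tau$ and of the transvections, and a transvection in $H$ is trivial on $U$. So either $r=3$ and each $x_i$ is $\tau$, which is exceptional, or $r=2$ and, say, $x_2=\tau$ and $\dim C_1\leqs 6$. In the latter case $x_1$ is neither regular nor quadratic, so $x_1=(I_2,\lambda,\lambda^{-1})$. This is exceptional if $p\ne 2$, and it violates \eqref{e:hyp} if $p=2$.

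\case{Case 3.3. $a=2$ and $G$ is orthogonal.}
Here $b\geqs 1$ and $\dim M(U)=1$, so \eqref{e:basic} forces $\Theta=1$ and $\det g_i=1$ for all $i$. By \eqref{e:scalar}, each $g_i$ is nonscalar, so it is $(\lambda,\lambda^{-1})$ or $J_2$. Let $f_i$ be its minimal polynomial. Then $\beta_i=\rank f_i(h_i)=\rank f_i(y_i)$, and
\[
b(r-2)+\sum_i(\beta_i+\gamma_i)=1 .
\]
If $r\geqs 3$, then $r=3$, $n=5$ and $\beta_i=\gamma_i=0$. As $h_i=1$, each $x_i$ is $(J_2^2,J_1)$, which is exceptional.

So $r=2$, and we may assume that $\beta_2=\gamma_2=0$. Then $f_2(x_2)=0$, so $x_2$ is either $(\alpha I_m,\alpha^{-1}I_m)$ with $n=2m$, or a quadratic unipotent element. Hence $x_1$ is not quadratic, $s_2\leqs m$ and $s_1\geqs n-m$. If $n$ is odd, then $x_2$ is unipotent and $s_2$ is even. There are two possibilities for $x_1$.

Suppose $(\beta_1,\gamma_1)=(1,0)$, so $f_1(x_1)$ has rank $1$. If $x_1$ is semisimple, then $n=2m+1$ and $x_1=(I_1,\lambda I_m,\lambda^{-1}I_m)$. So $s_2=m$ is even, and $X$ is exceptional. Otherwise $p\ne 2$ and $x_1=(J_3,J_2^j,J_1^l)$ with $j$ even. Then $s_1=j+2$ is even and at most $(n+1)/2$, so $s_1=n-m$ and $s_2=m$. By parity $n$ is even, so $x_1=(J_3,J_2^{m-2},J_1)$ with $m$ even. Again $X$ is exceptional.

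Suppose $(\beta_1,\gamma_1)=(0,1)$. Then $C_1$ is not closed, so $x_1$ is unipotent and $p\ne 2$. Also $y_1=(J_2^j,J_1^{n-2j})$ with $j\geqs 2$ even. Since $x_1-1$ has rank at least $j$ and nonzero square, the closure of $C_1$ contains $z=(J_3,J_2^{j-2},J_1^{n-2j+1})$. By \eqref{e:fix}, $\dim z^G-\dim y_1^G=j$. As $\gamma_1=1$, we get $j=2$ and $z\in C_1$. Thus $s_1=2<n-m$, which is the final contradiction.
\end{proof}

\begin{lem}\label{l:forms}
For general $x\in X$, the group $G(x)$ satisfies {\rm (P2)}.
\end{lem}

\begin{proof}
Let $G=\Sp(V)$ with $p=2$. The quadratic forms with polarization $(\,,\,)$ make up a single $G$-orbit $Y$ of dimension $n$. Two $x_i$-invariant forms in $Y$ differ by the square of an invariant linear form, so $\dim Y^{x_i}\leqs e_i$. Since $\sum_i(n-e_i)>n$, Lemma \ref{l:count}(i) shows that the tuples with a fixed point on $Y$ are not dense.
\end{proof}

\section{Proof of Theorem \ref{t:main}: Generation}\label{s:gen}

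We keep the assumptions of Section \ref{s:irr}.

\begin{prop}\label{p:swap}
For general $x\in X$, the group $G(x)$ satisfies {\rm (P3)}.
\end{prop}

\begin{proof}
Suppose not, so $n=2m$. Let $F$ be the closed set of elements of $G$ whose characteristic polynomial lies in $k[t^2]$. It contains every element that interchanges two complementary subspaces. Characteristic polynomials of elements of $G$ are palindromic, so those arising from $F$ depend on $\lfloor m/2\rfloor$ parameters. Each is shared by finitely many classes, all of dimension at most $\dim G-m$. So $F$ has codimension at least $\lceil m/2\rceil$, which is at least $3$ if $G$ is orthogonal. By Section \ref{s:irr} and Lemma \ref{l:product}, a general $x$ is irreducible and has $x_1\cdots x_r\notin F$.

Suppose that such an $x$ permutes the summands of $V=V'\oplus V''$ transitively, and let $K$ be the stabilizer of $V'$ in $G(x)$. Then $V$ is induced from $V'$. As $V$ is irreducible, $V'$ and $V''$ are irreducible $K$-modules, and they are not isomorphic by Frobenius reciprocity. So $(V')^\perp$ is $V'$ or $V''$. Thus the summands are either totally singular, or nondegenerate and orthogonal.

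There are finitely many $G$-orbits on such decompositions. So Lemma \ref{l:count}(ii) provides one of them, with stabilizer $H$, and a tuple $x\in X\cap H^r$ as above, such that
\begin{equation}\label{e:swap}
\sum_i\rho(x_i,\g/\h)\leqs\dim\g/\h .
\end{equation}
Say that $x_i$ \emph{swaps} if it interchanges $V'$ and $V''$. The number $l$ of such $x_i$ is positive, and it is even because $x_1\cdots x_r\notin F$. If $x_i$ swaps, then its order modulo $Z(G)$ must be $2$, so $x_i^2=\pm1$ and $x_i$ is quadratic. Hence $r\geqs 3$.

\case{Case 1. The summands are totally singular.}
Here $\g/\h=M(V')\oplus M(V'')$. Each swapping element contributes at least $\frac12\dim\g/\h$ to \eqref{e:swap}, and every noncentral element contributes at least $1$. As $l\geqs 2$ and $r\geqs 3$, this is impossible.

\case{Case 2. The summands are nondegenerate.}
Here $\g/\h=V'\otimes V''$ has dimension $m^2$. If $x_i$ swaps, use it to identify $V''$ with $V'$. Then it acts on $V'\otimes V'$ as the flip, multiplied by the sign $\eps x_i^2$. So it contributes at least $m(m-1)/2$, with equality only if $x_i^2=\eps$.

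If $x_i$ does not swap, then it contributes at least $m$. Indeed, if $s_i=1$, then $G$ is symplectic, $x_i$ is a transvection and the contribution is $m$. If $s_i\geqs 2$, then Lemma \ref{l:milne} gives at least $ms_i/2\geqs m$, with equality only if $n=4$ and $x_i$ is quadratic.

Therefore \eqref{e:swap} is an equality, and there are two possibilities. Either $l=r=4$ and $m=2$, or $l=2$, $r=3$ and the remaining element is a transvection or a quadratic element of $\Sp_4(k)$. In both cases $G$ is symplectic and the swapping elements are involutions. An involution $g$ interchanging two orthogonal summands satisfies $(v,gv)=0$ for all $v$, so it is $\tau$. Thus $X$ is exceptional, a contradiction.
\end{proof}

\begin{thm}\label{t:gen}
If \eqref{e:hyp} holds and $X$ is not exceptional, then $\Delta$ is nonempty.
\end{thm}

\begin{proof}
We have shown that $G(x)$ satisfies (P1)--(P3) for all $x$ in a dense open subset $X_0$ of $X$. Consider the finitely many words
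\[
w(x)=x_{i_1}^{\pm1}\cdots x_{i_r}^{\pm1},\qquad \{i_1,\ldots,i_r\}=\{1,\ldots,r\}.
\]
Reordering and inverting the $x_i$ does not change $G(x)$, so each map $w:X\to G$ is dominant by Lemma \ref{l:product}. Shrinking $X_0$, we may assume that $w(x)^{n!}$ has $n$ distinct eigenvalues for all these $w$ and all $x\in X_0$.

As $k$ is not algebraic over a finite field, $k^\times$ contains $m$ multiplicatively independent elements. So some element generates a dense subgroup of a maximal torus. Its nonzero powers and their conjugates have the same property, and they are dense in $G$. We may therefore choose $x\in X_0$ such that $x_1\cdots x_r$ is one of them. Then $H=G(x)$ contains a maximal torus $T$. We show that $H=G$.

\case{Step 1. $H^0$ is irreducible.}
The weights of $T$ on $V$ are distinct. So by Clifford's theorem, $V$ is a direct sum of pairwise nonisomorphic irreducible $H^0$-modules $V_1,\ldots,V_t$, which $H$ permutes transitively. If $h\in H$ moves some $V_j$, then $h^{n!}$ has the same eigenvalues on $V_j$ and on $hV_j$. Hence every $w(x)$ induces the trivial permutation.

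Comparing two words that differ only in the exponent of $x_i$, we see that $x_i^2$ induces the trivial permutation. Comparing two words that differ only in the order of two adjacent letters, we see that the permutations induced by the $x_i$ commute. So $H$ acts through an elementary abelian $2$-group, and (P3) gives $t=1$.

\case{Step 2. $H^0=G$.}
By Step 1, $H^0$ is reductive. Let $\Psi$ be its root system, which is a subset of that of $G$, and let $\mathcal{W}$ be its Weyl group. The nonzero weights $\pm\chi_1,\ldots,\pm\chi_m$ of $V$ all have the same length. So they are all extremal weights of the irreducible $H^0$-module $V$, and $\mathcal{W}$ permutes them transitively.

In particular, the graph on $\{1,\ldots,m\}$ that joins $i$ to $j$ when $\Psi$ contains a root $\pm\chi_i\pm\chi_j$ is connected. After changing the signs of some $\chi_i$ along a spanning tree, we get $S_m\leqs\mathcal{W}$, and $\Psi$ contains every $\chi_i-\chi_j$. Transitivity shows that $\Psi$ contains a further root, so it contains the system $D_m$ of all $\pm\chi_i\pm\chi_j$.

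Thus either $H^0=G$, or $\Psi=D_m$ and $G$ has type $B_m$ or $C_m$. Consider the second alternative. In type $B_m$, the group $H^0$ fixes the zero weight space, contrary to Step 1. In type $C_m$, the commutator relations force $p=2$. Then $H^0$ is the special orthogonal group of a quadratic form with polarization $(\,,\,)$, and its normalizer preserves this form, contrary to (P2).
\end{proof}

\section{Proof of Theorem \ref{t:main}: The exceptions}\label{s:exc}

It remains to show that $\Delta$ is empty when $X$ is exceptional. Case (i) of the theorem is covered by Lemma \ref{l:irr}. For Table \ref{tab:pairs}, we use the following form of Scott's inequality, which is valid in every characteristic.

\begin{lem}\label{l:scott}
If $\Delta$ is nonempty, then $\dim X\geqs\dim G+m$.
\end{lem}

\begin{proof}
The group $G$ satisfies (P1)--(P3), so the product map $\phi:X\to G$ is dominant by Lemma \ref{l:product}. Irreducibility on $V$ is an open condition, so some irreducible $x\in X$ lies in a fiber of dimension $\dim X-\dim G$. The centralizer of $\phi(x)$ has dimension at least $m$. It acts on this fiber, and the stabilizer of $x$ is finite by Schur's lemma.
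\end{proof}

The classes in Table \ref{tab:pairs} have the following dimensions.
\[
\begin{array}{llll}\hline
G & \dim C_1 & \dim C_2 & \dim G+m\\ \hline
\SO_{2m} & m^2+m-2 \mbox{ or } m^2 & m^2-m & 2m^2\\
\SO_{2m+1} & m^2+m & m^2 & 2m^2+2m\\
\Sp_4,\ \Sp_6,\ \Sp_8 & 6,\ 14,\ 22 & 4,\ 8,\ 16 & 12,\ 24,\ 40\\ \hline
\end{array}
\]
In every case $\dim X<\dim G+m$, so $\Delta$ is empty. Finally, let $x$ be a tuple from Table \ref{tab:more}.

\case{Case 1. The rows for $\SO_5$ and $\Sp_4$.}
An element $(J_2^2,J_1)$ of $\SO_5(k)$ lifts to a transvection on the $4$-dimensional spin module, and any three of these fix a common nonzero vector. For $\Sp_4(k)$, use the $5$-dimensional module $\wedge^2V/(\wedge^2V)^G$, which has no $G$-invariant line. On this module $s(\tau)=1$, and $s(g)\leqs 2$ for every $g\in G$ that is quadratic on $V$. So the $x_i$ have a common eigenvector.

\case{Case 2. The rows for $\Sp_6$ and $\Sp_8$ with $p\ne2$.}
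For $j=1,2$, let $U_j$ be the $2$-dimensional $(-1)$-eigenspace of $x_j$. Two bilinear equations on $\mathbb{P}^1\times\mathbb{P}^1$ have a common solution, so there are nonzero $v_j\in U_j$ with $(v_1,v_2)=(x_3v_1,v_2)=0$. As $x_3$ is an involution, $(v,x_3v)=0$ for all $v$. Hence $E=\la v_1,v_2,x_3v_1,x_3v_2\ra$ is totally isotropic and $x_3$-invariant. For $j=1,2$ we have
\[
(x_j-1)E\subseteq U_j\cap v_j^\perp=\la v_j\ra\subseteq E,
\]
so $G(x)$ preserves $E$.

\case{Case 3. The last row.}
Put $g=x_1x_2$, let $\la v\ra=(x_3-1)V$, and let $E$ be the span of the vectors $g^jv$ with $j\in\mathbb{Z}$. Each $x_1g^j$ is conjugate to $x_1$ or $x_2$, so
\[
(g^iv,x_1g^jv)=(v,x_1g^{i+j}v)=0\quad\mbox{for all $i,j$.}
\]
Thus $E$ is orthogonal to $x_1E$, and in particular $E\ne V$. The transvection $x_3$ preserves $E$ and is trivial on $x_1E$, while $x_1$ and $x_2$ both interchange $E$ and $x_1E$. So $G(x)$ preserves the set $\{E,x_1E\}$. Since $G$ is connected and irreducible, $G(x)\ne G$.

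\medskip

Together with Theorem \ref{t:gen}, this proves Theorem \ref{t:main}. \qed

\end{document}
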